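\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Optimal Private False Discovery Rate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much power the Benjamini--Hochberg procedure (BHq) must give up for $(\e,\delta)$-differential privacy when one individual can change each of $m$ $p$-values by a factor $e^\eta$. Put $\sigma\approx\eta\sqrt{2k\log(1/\delta)}/\e$. The procedure of Dwork, Su and Zhang retains $k$ discoveries, with $k$ fixed in advance, at the price of a factor $e^{O(\sigma\log m)}$ in the level $q$.
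\begin{enumerate}
\item We give a procedure that needs no bound on $k$ and controls the false discovery rate at level $q$ under independence or positive dependence. Up to additive terms, the exponent $\sigma\log m$ falls to $O(\sigma^2)$ for small $\sigma$ and to $O(\sigma\log(m/k))$ for large $\sigma$.
\item We prove that both rates are optimal and locate the transition between them. Asymptotically, the best exponent is $\big((\sigma\sqrt{1-q}-1)_++o(1)\big)\log(m/k)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A \emph{multiple testing procedure} receives $p$-values $p_1,\dots,p_m\in(0,1]$ and returns a set $S$ of rejected hypotheses. The $p$-value of a true null satisfies $\P(p_i\le t)\le t$. If $S$ contains $V$ true nulls, the \emph{false discovery rate} is $\fdr=\E[V/\max\{|S|,1\}]$. BHq \cite{BH} rejects the $k$ smallest $p$-values, where $k$ is the largest index with $p_{(k)}\le qk/m$. Its FDR is at most $\pi_0q$, where $\pi_0$ is the proportion of true nulls, if the $p$-values are independent or, more generally, PRDS \cite{BY}. PRDS means that $\P(p\in B\mid p_i=u)$ is nondecreasing in $u$ for every true null $i$ and every increasing set $B$.

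Dwork, Su and Zhang \cite{DSZ15,DSZ21} asked for a \emph{differentially private} version of BHq. In their model, $p$ and $p'$ are \emph{$(\eta,\nu)$-neighbors} if, for every $i$, either $p_i,p_i'<\nu$ or $e^{-\eta}\le p_i'/p_i\le e^{\eta}$. Privacy is required for every such pair. We measure the cost of privacy as they do, by comparison with BHq at a lower level.

\begin{definition}
A procedure has \emph{loss $\Delta\ge0$ at $k$, with failure probability $\beta$}, if $\P(|S|\ge k)\ge1-\beta$ on every input with $p_{(k)}\le e^{-\Delta}qk/m$.
\end{definition}

Throughout, $0<\e\le1$ and $0<\delta\le1/2$, and we write
\[
a=\frac\eta\e,\qquad L=\log\frac6\delta,\qquad \sigma_k=a\sqrt{2k\min\{2k,L\}},\qquad A=a(\log m+L^{3/2}).
\]
The main theorem of \cite{DSZ15} gives loss $O(a\sqrt{kL}\log m)$ with failure probability $o(1)$, given an upper bound $k$ on the number of rejections. Its FDR bound is $q\log(1/q)+Cq$, for independent true nulls.

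\paragraph{Contributions.} Our first result improves the loss and the FDR bound, and removes both the prior bound on $k$ and the failure probability.

\begin{theorem}\label{thm:main}
Fix $0<\gamma\le1/4$. Algorithm~\ref{alg:main} has the following properties, with $C$ depending only on $\gamma$.
\begin{enumerate}
\item[(a)] It is $(\e,\delta)$-differentially private.
\item[(b)] For every $k$, it rejects at least $k$ hypotheses with probability one whenever $\max\{p_{(k)},\nu\}\le e^{-\Delta_k}qk/m$, where
\begin{align}
\Delta_k&\le C(\sigma_k^2+A)&&\text{if }\sigma_k\le1-3\gamma,\label{eq:sub}\\
\Delta_k&\le\Big(\frac{\sigma_k}{1-3\gamma}-1\Big)_+\log\frac m{qk}+C\big(1+\sigma_k+aL+a\log m\big)&&\text{for all }k.\label{eq:super}
\end{align}
\item[(c)] Under PRDS, $\fdr\le\pi_0q$. If the true null $p$-values are independent and the others depend on them arbitrarily, $\fdr\le q+q\log(1/q)$.
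\end{enumerate}
\end{theorem}

For sums of $n$ bounded statistics, \cite{DSZ15} takes $\eta\asymp\sqrt{(\log m)/n}$. The main term in \eqref{eq:sub} then vanishes for $k=o(n\e^2/(L\log m))$, a range larger than theirs by a factor $\log^2m$.

Call a procedure \emph{valid} if it is $(\e,\delta)$-differentially private and has $\fdr\le q$ whenever the $p$-values are independent and the true nulls are uniform. Our lower bounds hold for all valid procedures, even those that know $k$.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $q,\beta\le1/4$, $k\ge C$ and $\delta\le\min\{\e^2,c\}$. If a valid procedure has loss $\Delta$ at $k$ with failure probability $\beta$, then
\begin{align}
\Delta&\ge c\min\{\sigma_k^2,1\}-\big(\beta+k/m+\sqrt{(\log k)/k}+aL\big),\label{eq:lowsub}\\
\Delta&\ge c\,\sigma_k\big(\log(m/k)-C\big)-\log\frac m{qk}.\label{eq:lowsuper}
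\end{align}
\end{theorem}

Take $\beta=0$ and $\nu=0$. The optimal loss is then of order $\sigma_k^2$ when $\sigma_k$ is bounded away from $1$ from below and $\sigma_k^2$ dominates $k/m+\sqrt{(\log k)/k}+A$. It is of order $\sigma_k\log(m/k)$ when $\sigma_k$ and $qm/k$ exceed a large constant and $k\log(m/k)\ge L$. The last theorem gives the transition point and the leading constant beyond it.

\begin{theorem}\label{thm:sharp}
Fix $q\in(0,1)$ and $\sigma\ge0$, and let $\nu=0$. Consider a sequence of problems in which $m/k$, $L$ and $k/L$ tend to infinity, $\log(1/\e)=o(L)$, $\beta\to0$ and $\sigma_k\to\sigma$. Let $\Delta^*$ be the infimum of the loss at $k$, with failure probability $\beta$, over valid procedures. Then
\[
\frac{\Delta^*}{\log(m/k)}\longrightarrow\big(\sigma\sqrt{1-q}-1\big)_+ .
\]
\end{theorem}

\paragraph{Earlier work.} The journal version \cite{DSZ21} sharpens the bounds on generalized FDRs. Su \cite{Su} proved the bound $q+q\log(1/q)$ for procedures whose rejected $p$-values are all at most $q|S|/m$. Private peeling procedures with exact FDR control were proposed by Xia and Cai \cite{XC} for mirror-conservative nulls, by Wang, Song, Xu and Kong \cite{WSXK} for super-uniform nulls, and by Kuang, Gang and Xia \cite{KGX} for $e$-values. The last two papers also give private rules for choosing the number of peeling rounds, and \cite{KGX} questions the privacy accounting for Gaussian selection in the first two. We know of no earlier bound of order $\sigma_k^2$ on the loss, and of no earlier lower bound. The closest lower bounds concern top-$k$ selection \cite{BU,SU17}. They do not apply directly, because an FDR procedure may reject any false null, whatever its rank.

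\subsection{Description of Our Approach}

\paragraph{Choosing the count first.} Each order statistic of the log $p$-values has sensitivity $\eta$. The sparse vector technique \cite{DR} can therefore release a step-up count $R$ cheaply. The noise used to select the hypotheses is then calibrated to $R$.

\paragraph{Paying only for borderline hypotheses.} Since $R$ is the \emph{largest} count that passes its test, only $O(R\Delta)$ log $p$-values lie within $\Delta$ above the threshold. Bounded noise \cite{DK} leaves every other decision deterministic. Noise of width $\Delta$ thus suffices once $\Delta\gtrsim a\sqrt{R\Delta L}$, that is, once $\Delta\gtrsim\sigma_R^2$. This is related to propose-test-release \cite{DL} and target charging \cite{CL}. Here the step-up rule itself certifies that few queries are borderline.

\paragraph{Cooled peeling.} For large $R$ we peel with the exponential mechanism \cite{MT} and lower its temperature toward the end. Each hypothesis is then selected with probability at most a power of its $p$-value, with no logarithmic factor. Spending more privacy on the last few items is in the spirit of \cite{SU16,GKM}.

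\paragraph{Tracing.} For the lower bounds we shift the log $p$-values by hidden random signs and show that an accurate rejection set is correlated with the signs. This is a tracing attack, as in \cite{BUV,BU,SU17}. The dependence on $\delta$ comes from group privacy, as in \cite{SU16}.

\section{Preliminaries on Differential Privacy}

Put $x_i=\log\max\{p_i,\nu\}$. Neighboring inputs satisfy $\|x-x'\|_\infty\le\eta$, and hence $|x_{(r)}-x'_{(r)}|\le\eta$ for all $r$.

\begin{definition}
Write $X\preceq_{\e,\delta}X'$ if $\P(X\in B)\le e^\e\P(X'\in B)+\delta$ for every event $B$. A procedure is $(\e,\delta)$-differentially private \cite{DMNS,DR} if its outputs on any two neighboring inputs are so related.
\end{definition}

\begin{lemma}[Composition]\label{lem:comp}
Let $R,R'$ be discrete with $R\preceq_{\e_1,\delta_1}R'$. Suppose $S_r\preceq_{\e_2,\delta_2}S_r'$ for every $r$ with $\P(R=r)>0$, where $S_r,S'_r$ use fresh randomness. Then $S_R\preceq_{\e_1+\e_2,\delta_1+\delta_2}S'_{R'}$.
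\end{lemma}
\begin{proof}
Let $f(r)=\min\{1,e^{\e_2}\P(S'_r\in B)\}$. Then $\P(S_R\in B)\le\E f(R)+\delta_2\le e^{\e_1}\E f(R')+\delta_1+\delta_2$.
\end{proof}

Dagan and Kur \cite[Theorem 1.1]{DK} show that $n$ queries of sensitivity $\eta$ can be answered $(\e,\delta)$-privately by adding i.i.d.\ noise of magnitude $O(\eta\sqrt{n\log(1/\delta)}/\e)$, provided $\log(1/\delta)\le n/(\log^2n\,(\log\log n)^4)$. We use this special case.

\begin{lemma}[Bounded noise \cite{DK}]\label{lem:DK}
There is an absolute constant $C_0$ such that, for each integer $n\ge C_0L^2$, some distribution $\mathcal D_n$ on $[-C_0a\sqrt{nL},\,C_0a\sqrt{nL}]$ has the following property. If $z,z'\in\mathbb R^n$ satisfy $\|z-z'\|_\infty\le\eta$ and $\xi$ has i.i.d.\ entries from $\mathcal D_n$, then $z+\xi\preceq_{\e/2,\delta/2}z'+\xi$.
\end{lemma}

\subsection{Reporting top-$r$ elements}

Let $s_r=\sigma_r/(1-2\gamma)$.

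\begin{algorithm}[ht]
\caption{Cooled peeling}\label{alg:peel}
\begin{algorithmic}[1]
\REQUIRE $x_1,\dots,x_m$ and $1\le r\le m$
\ENSURE a set $S$ of $r$ indices
\STATE set $S=\emptyset$
\FOR{$n=r$ down to $1$}
\STATE add to $S$ one index $i\notin S$, drawn with probability proportional to $\exp\big(-(r/n)^\gamma x_i/s_r\big)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:peel}
Algorithm~\ref{alg:peel} is $((1-\gamma)\e,\delta/2)$-differentially private, and for every $i$,
\[
\P(i\in S)\le\gamma^{-1}\exp\big(-(x_i-x_{(r)})/s_r\big).
\]
\end{lemma}
\begin{proof}
Privacy is proved in the appendix. Let $u=(x_i-x_{(r)})/s_r$. The bound exceeds $1$ when $u<1$, so assume $u\ge1$. In round $n$, at least $n$ unselected indices have $x_j\le x_{(r)}$. Hence $i$ is drawn in that round with probability at most
\[
\frac1n e^{-u(r/n)^\gamma}\le\frac1n e^{-u}e^{1-(r/n)^\gamma}\le\frac1n e^{-u}(n/r)^\gamma .
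\]
Sum over $n$, using $\sum_{n\le r}n^{\gamma-1}\le r^\gamma/\gamma$.
\end{proof}

\section{FDR Control of Softly Adaptive Procedures}\label{sec:fdr}

A procedure is called adaptive in \cite{DSZ15} if all its rejected $p$-values are at most $q|S|/m$. We relax this requirement for large counts. Fix an integer $K\ge0$ and a positive random variable $W$ with mean one. Put $\phi_0=0$ and
\[
\phi_r(u)=\begin{cases}\one\{u\le qr/m\},&1\le r\le K,\\ \P(u\le Wqr/m),&r>K.\end{cases}
\]

\begin{definition}
A procedure is \emph{softly adaptive} if there is an integer $R=R(p,Z)\in[0,m]$, with $Z$ independent of $p$, such that $R$ is nonincreasing in each $p_i$, $|S|\ge R$, and $\P(i\in S\mid p,Z)\le\phi_R(p_i)$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:fdr}
Every softly adaptive procedure obeys the two bounds in Theorem~\ref{thm:main}(c).
\end{lemma}

The proof extends the self-consistency argument of \cite{BR} and, for the second bound, the argument of \cite{Su}. Terms with $R=0$ are read as zero.

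\begin{proof}
\emph{PRDS.} Let $\rho:(0,1]\to\{0,\dots,m\}$ be nonincreasing. For any $c>0$,
\begin{equation}\label{eq:basic}
\int_0^1\frac{\one\{u\le c\rho(u)\}}{\rho(u)}\,du\le c.
\end{equation}
Indeed, the set where the indicator is one is an initial interval. If $r$ is the least value of $\rho$ on it, the interval lies in $(0,cr]$ and the integrand is at most $1/r$. We claim that also
\begin{equation}\label{eq:int}
\int_0^1\frac{\phi_{\rho(u)}(u)}{\rho(u)}\,du\le\frac qm .
\end{equation}
Suppose some $u_0>0$ has $\rho(u_0)\le K$ and $u_0\le q\rho(u_0)/m$. Every $u\le u_0$ satisfies $u\le q\rho(u)/m$, and every $u>u_0$ satisfies $\rho(u)\le K$. So $\phi_{\rho(u)}(u)\le\one\{u\le q\rho(u)/m\}$ everywhere, and \eqref{eq:basic} applies. If there is no such $u_0$, then $\phi_{\rho(u)}(u)=0$ wherever $\rho(u)\le K$. So $\phi_{\rho(u)}(u)\le\P(u\le Wq\rho(u)/m)$ everywhere, and we average \eqref{eq:basic} over $c=Wq/m$. This proves \eqref{eq:int}.

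Fix a true null $i$. By PRDS, the law of $R$ given $p_i=u$ is stochastically nonincreasing in $u$. Using quantile functions, we can realize $(p_i,R)$ as $(Q(U),\rho(U,U'))$, where $U,U'$ are independent uniforms, $Q(U)\ge U$, and $\rho$ is nonincreasing in its first argument. Each $\phi_r$ is nonincreasing, so \eqref{eq:int} gives $\E[\phi_R(p_i)/R]\le q/m$. Summing over the true nulls gives $\fdr\le\pi_0q$.

\emph{Independent true nulls.} Let $N(t)$ count the true null $p$-values that are at most $t$, and let $H=\sup_{t>0}N(t)/(mt)$. The sum of $\phi_r(p_i)$ over the true nulls is $N(qr/m)$ or $\E_WN(Wqr/m)$, and both are at most $qrH$. Hence $\fdr\le\E\min\{1,qH\}$. Simes' inequality \cite{Simes} says that $m_0$ independent null $p$-values have $\min_jm_0p_{(j)}/j\le\alpha$ with probability at most $\alpha$. Thus $\P(H\ge z)\le1/z$, and
\[
\fdr\le\int_0^1\min\{1,q/v\}\,dv=q+q\log(1/q).\qedhere
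\]
\end{proof}

\section{A Private Softly Adaptive Procedure}

\subsection{The algorithm}

Let $D=1+2\log(1/\gamma)$, $M=2e^D$ and $C_2=\max\{C_0,DMe^D\}$. With a large constant $C_1=C_1(\gamma)$, define
\[
w=\frac{24a}\gamma(L+\log m),\qquad d_r=C_1(a^2Lr+A),\qquad n_r=\lceil C_2(rd_r+L^2)\rceil .
\]
We take $C_1\ge32M$, and so large that for all $r\ge1$
\begin{equation}\label{eq:const}
w+\eta\le d_r/4,\qquad C_0a\sqrt{n_rL}\le d_r/4 .
\end{equation}
This is possible because $w+\eta\le25A/\gamma$ and
\[
a\sqrt{n_rL}\le\sqrt{2C_2}\,\big(a\sqrt{Lrd_r}+aL^{3/2}\big)\le\sqrt{2C_2}\,\big(C_1^{-1/2}+C_1^{-1}\big)d_r .
\]
Let $K$ be the largest $r\le m$ with $d_r\le1$, or zero if there is none. Set
\[
\Delta_r=\begin{cases}d_r,&r\le K,\\[2pt]
w+(1+s_r)\log\dfrac1\gamma+\Big(\dfrac{s_r}{1-\gamma}-1\Big)_+\log\dfrac m{\gamma qr},&r>K,\end{cases}
\]
and put $t_r=\log(qr/m)$ and $\theta_r=t_r-\Delta_r$.

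\begin{algorithm}[ht]
\caption{Private BHq with optimal loss}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE $p_1,\dots,p_m$ and $q,\e,\delta,\eta,\nu,\gamma$
\ENSURE a set $S$ of rejected hypotheses
\STATE set $x_i=\log\max\{p_i,\nu\}$ for all $i$
\STATE draw $Z_0,\dots,Z_m$ independently, each equal to $w/4$ plus a Laplace variable of scale $3a/\gamma$ clipped to $[-w/4,w/4]$
\STATE let $R$ be the largest $r$ with $x_{(r)}\le\theta_r+Z_0+Z_r$; if there is none, set $R=0$ and return $\emptyset$
\IF{$R\le K$}
\STATE draw $\xi_1,\dots,\xi_m$ i.i.d.\ from $\mathcal D_{n_R}$ and return $\{i:x_i+\xi_i\le t_R-d_R/2\}$
\ELSE
\STATE return the output of Algorithm~\ref{alg:peel} with $r=R$
\ENDIF
\end{algorithmic}
\end{algorithm}

Since $0\le Z_0+Z_r\le w$, we always have
\begin{equation}\label{eq:R}
x_{(R)}\le\theta_R+w\quad\text{if }R\ge1,\qquad x_{(r)}>\theta_r\quad\text{for }R<r\le m .
\end{equation}

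\begin{lemma}\label{lem:count}
The count $R$ is $(\gamma\e,\delta/2)$-differentially private.
\end{lemma}

This is the usual sparse vector argument, given in the appendix. The next lemma is the source of the quadratic rate.

\begin{lemma}\label{lem:window}
If $1\le R\le K$, the set $I=\{i:\theta_R+w<x_i\le t_R\}$ has at most $n_R$ elements.
\end{lemma}
\begin{proof}
Let $u=D\min\{1,Md_R\}$ and $r=\lceil Re^u\rceil$, so that $R<r\le MR$. We claim that fewer than $r$ indices have $x_i\le t_R$. This is clear if $r>m$, so let $r\le m$. Since $a^2LR\le1/C_1$,
\[
s_r\le2\sqrt{2a^2Lr}\le2\sqrt{2M/C_1}\le1/2 .
\]
If $r\le K$, then $\Delta_r=d_r\le1$. If $r>K$, then $d_r>1$ and $\Delta_r\le w+2\log(1/\gamma)\le D$, because $w\le d_R\le1$. In both cases $\Delta_r\le D\min\{1,d_r\}\le u$, as $d_r\le Md_R$. Hence $\theta_r\ge t_r-u\ge t_R$, and the claim follows from \eqref{eq:R}.

By \eqref{eq:R} again, at least $R$ indices have $x_i\le\theta_R+w$. Therefore
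\[
|I|\le r-1-R\le R(e^u-1)\le Rue^D\le DMe^DRd_R\le n_R.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that $1\le R\le K$. By \eqref{eq:const}, Step 5 always rejects an index with $x_i\le\theta_R+w$ and never rejects one with $x_i>t_R$. Both statements remain true if Step 5 is run, with the same $R$, on any $x'$ with $\|x-x'\|_\infty\le\eta$. In particular, $|S|\ge R$ and every rejected $p$-value is at most $qR/m$. If instead $R>K$, then $|S|=R$.

\medskip\noindent(a) Fix neighbors $x,x'$ and a value that $R$ can take on $x$. If it lies in $[1,K]$, the decisions outside $I$ are deterministic and agree on $x$ and $x'$. Lemmas~\ref{lem:window} and~\ref{lem:DK} show that the decisions inside $I$ satisfy $\preceq_{\e/2,\delta/2}$. If the value exceeds $K$, Lemma~\ref{lem:peel} applies. Now use Lemmas~\ref{lem:count} and~\ref{lem:comp}.

\medskip\noindent(b) The hypothesis says that $x_{(k)}\le\theta_k$, so $|S|\ge R\ge k$. Note that $s_k/(1-\gamma)\le\sigma_k/(1-3\gamma)$. The bound \eqref{eq:super} is now immediate from the definition of $\Delta_k$, since $\Delta_k\le1$ for $k\le K$.

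Let $\sigma_k\le1-3\gamma$. For $k>K$ we have $d_k>1$, so $\Delta_k\le w+2\log(1/\gamma)\le Dd_k$. For $k\le K$ we have $\Delta_k=d_k$. Finally, $a^2Lk\le\sigma_k^2$ if $2k\ge L$, and otherwise $a^2Lk=aL\sigma_k/2\le A$. This proves \eqref{eq:sub}.

\medskip\noindent(c) Let $\P(W\ge v)=\min\{1,(\gamma/v)^{1/(1-\gamma)}\}$, so that $W\ge\gamma$ and $\E W=1$. We check that the algorithm is softly adaptive. The count $R$ is nonincreasing in $p$, and the case $R\le K$ was treated above. For $R>K$, put $z=\gamma qR/m$ and $\kappa=\max\{1,s_R/(1-\gamma)\}$. Then $\theta_R+w=s_R\log\gamma+\kappa\log z$, so Lemma~\ref{lem:peel} and \eqref{eq:R} give
\[
\P(i\in S\mid p,Z)\le(z^\kappa/p_i)^{1/s_R}.
\]
If $p_i\le z$, then $\phi_R(p_i)=1$. If $p_i>z$, the base is less than one and $s_R\le\kappa(1-\gamma)$. The right side is then at most
\[
\big(z/p_i^{1/\kappa}\big)^{1/(1-\gamma)}\le(z/p_i)^{1/(1-\gamma)}=\phi_R(p_i).
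\]
Lemma~\ref{lem:fdr} completes the proof. \qed

\section{Lower Bounds}

Fix a valid procedure with loss $\Delta$ at $k$ and failure probability $\beta$, and let $\tau=e^{-\Delta}qk/m$. Replace its output by a uniformly random $k$-subset if it has at least $k$ elements, and by $\emptyset$ otherwise. The new output $S$ is still private, and
\begin{equation}\label{eq:reduce}
|S|\le k,\qquad \E V\le qk,\qquad \E|S|\ge k\big(1-\beta-\P(p_{(k)}>\tau)\big).
\end{equation}
The second bound holds for independent $p$-values with uniform true nulls, and hence for mixtures of such laws. If $\|\log p-\log p'\|_\infty\le g\eta$ for an integer $g$, applying privacy $g$ times gives
\begin{equation}\label{eq:group}
\P(S(p)\in B)\le e^{g\e}\big(\P(S(p')\in B)+\delta/\e\big).
\end{equation}
When $\delta\le\e^2$, we have $\delta/\e\le3e^{-L/2}$.

\subsection{The quadratic bound}

We first show that a private procedure misclassifies many values near any threshold. Let $y_i=\log(p_i/\tau)$ and $G=\{i:y_i\le0\}$.

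\begin{lemma}\label{lem:threshold}
Let $\delta\le\e^2$, let $L$ exceed a large absolute constant, and put $g=\lfloor L/(4\e)\rfloor$ and $h=g\eta$. Suppose the $y_i$ are i.i.d.\ with a density that is at least $\rho$ on $[-2u,2u]$. Put $n=m\rho u$. If $h\le u$ and $nh^2/u^2\ge16L$, then $\E|S\triangle G|>n/100$.
\end{lemma}
\begin{proof}
Generate the coordinates independently as follows. With probability $\rho u$, index $i$ is \emph{active}. In that case draw $x_i$ from the density $f(x)=(u-|x|)_+/u^2$, draw an independent fair sign $v_i$, and put $y_i=x_i-hv_i$. This contributes density at most $\rho$, within $[-2u,2u]$. Otherwise set $v_i=0$ and draw $x_i=y_i$ from the remaining density, normalized. Let
\[
T(S)=\sum_iv_i\,(2\cdot\one\{i\in S\}-1),\qquad \mu=nh/u\ge4\sqrt{nL}.
\]

On input $x$, the output $S'$ is independent of the signs, given $x$ and the active set. For $0\le\lambda\le1$ this gives $\E e^{\lambda T(S')}=(1+\rho u(\cosh\lambda-1))^m\le e^{n\lambda^2}$. Taking $\lambda=\mu/(4n)$, we get $\P(T(S')\ge\mu/2)\le e^{-L}$.

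Now let $S$ be the output on $y$, and suppose $\E|S\triangle G|\le n/100$. The variable $T(G)$ is a sum of independent terms with total variance at most $n$. An active index contributes $1$ if $|x_i|<h$, and has conditional mean zero if $|x_i|>h$. Thus $\E T(G)=n\int_{-h}^hf\ge\mu$. Given $y$ and $S$, the $v_i$ are independent, and
\[
|\E[v_i\mid y,S]|\le\frac{\rho u\,|f(y_i+h)-f(y_i-h)|}{2\rho}\le\frac hu .
\]
It follows that $\E|T(S)-T(G)|\le2(h/u)\E|S\triangle G|+2\sqrt{\E|S\triangle G|}\le\mu/50+\sqrt n/5$. Hence $\E|T(S)-\E T(G)|\le\mu/4$, and Markov's inequality gives $\P(T(S)\ge\mu/2)\ge1/2$.

Apply \eqref{eq:group} for each fixed $(x,v)$ and average. We obtain $1/2\le e^{L/4}(e^{-L}+3e^{-L/2})$, which is false for large $L$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lowsub}]
Let $\omega=\Delta+\beta+k/m+\sqrt{(\log k)/k}+aL$. We must show that $\omega\ge c\min\{\sigma_k^2,1\}$, so we may assume $\omega\le1/10$. Put $\zeta=3\sqrt{(\log k)/k}$ and $J=(1+\zeta)e^\Delta/q\ge4$. Draw the $p_i$ i.i.d.\ from the density $\psi$ that equals $J$ on $(0,\tau]$, equals $J/2$ on $(\tau,2\tau]$, and equals a constant $\pi$ on $(2\tau,1]$. Since $J\tau=(1+\zeta)k/m$, normalization gives $1-2k/m\le\pi\le1$.

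Given $p$, declare each $i$ a true null independently with probability $\pi/\psi(p_i)$. Given the set of true nulls, the $p$-values are independent and the true nulls are uniform, so \eqref{eq:reduce} applies. We have $\E|G|=(1+\zeta)k$, and Chernoff's bound gives $\P(|G|<k)\le1/k$. Thus $\E|S|\ge k(1-O(\omega))$.

Given $p$ and $S$, an index is a true null with probability $\pi/J$ if it lies in $G$, and with probability at least $2\pi/J$ otherwise. Therefore
\[
\E|S|+\E|S\setminus G|\le\frac J\pi\,\E V\le\frac{(1+\zeta)e^\Delta}\pi\,k=k(1+O(\omega)).
\]
So $\E|S\setminus G|=O(\omega k)$, and
\begin{equation}\label{eq:few}
\E|S\triangle G|=\E|G|-\E|S|+2\E|S\setminus G|=O(\omega k).
\end{equation}

The density of $y_i$ is at least $\rho=k/(4m)$ on $[-\log2,\log2]$. Take $h$ as in Lemma~\ref{lem:threshold}, so that $aL/8\le h\le aL/4$, and let $u=\min\{1/3,kh^2/(64L)\}$. Then $u\ge c'\min\{1,\sigma_k^2\}$ for an absolute constant $c'$. If $h>u$, then $\omega\ge aL>u$ and we are done. Otherwise the lemma applies with $n=ku/4$. Comparing it with \eqref{eq:few} gives $u=O(\omega)$.
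\end{proof}

\subsection{The logarithmic bound}

Here the false nulls have an exponential tail of scale $s$. Each one rejected from that tail reveals a sign with bias about $h/s$.

\begin{lemma}\label{lem:tail}
Let $0<\zeta<1/4$ and $k\ge4\log(1/\zeta)$, and suppose $k'=\lceil(1-q-\beta-2\zeta)k\rceil>\zeta k$. Let $s\ge1$, $h=g\eta\le s$ and $b=\tanh(h/s)$. Let $Y$ be a sum of $k'$ independent signs, of which $\lfloor\zeta k\rfloor$ have mean $-b$ and the rest have mean $b$. If $\big(900k/(\zeta^2m)\big)^s\le\tau\le1/2$, then for all $t>0$
\begin{equation}\label{eq:tail}
\frac\zeta2\,\P(Y\ge t)\le e^{g\e}\big(e^{-t^2/(2k')}+\delta/\e\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $F(y)=e^y/2$ for $y\le0$ and $F(y)=1-e^{-y/s}/2$ for $y>0$. Then $\log F$ is $1$-Lipschitz. Make each hypothesis a false null independently with probability $\kappa=\zeta^2/30$. For a true null, draw $x_i=y_i$ from the distribution function $F$. For a false null, draw $x_i$ from the density $f(x)=e^{-|x-h|/s}/(2s)$, draw an independent fair sign $v_i$, and put $y_i=x_i-hv_i$. Set $p_i=F(y_i)$ and $p_i'=F(x_i)$. The true null $p$-values are uniform, and $\|\log p-\log p'\|_\infty\le h$.

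Let $B$ be the event that the output contains at least $k'$ false nulls and that the signs of the first $k'$ of them sum to at least $t$. On input $p'$, the signs are fair and independent of the output. Hoeffding's inequality gives $\P(B)\le e^{-t^2/(2k')}$. By \eqref{eq:group}, it remains to show that $\P(B)\ge(\zeta/2)\P(Y\ge t)$ on input $p$.

First,
\[
\P(p_i\le\tau)\ge\kappa\int_{-\infty}^{\log(2\tau)-h}f\ge\frac{\kappa\tau^{1/s}}{2e^2}\ge\frac{2k}m,
\]
so $\P(p_{(k)}>\tau)\le e^{-k/4}\le\zeta$. By \eqref{eq:reduce}, the expected number of false nulls in $S$ is at least $(1-q-\beta-\zeta)k$. This number never exceeds $k$, so it is at least $k'$ with probability at least $\zeta$.

Second, $f(y\pm h)\le e^2F'(y)$ for $y>0$. Given $y$ and $S$, an index with $y_i>0$ is therefore a false null with probability at most $e^2\kappa/(1-\kappa)\le\zeta^2/2$. By Markov's inequality, $S$ contains more than $\zeta k$ false nulls with $y_i>0$ with probability at most $\zeta/2$.

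Thus, with probability at least $\zeta/2$, the set $S$ contains at least $k'$ false nulls, of which at most $\zeta k$ have $y_i>0$. Condition on $y$, on $S$ and on the set of false nulls. The signs are then independent, and the odds of $v_i=1$ are $f(y_i+h)/f(y_i-h)$. So $v_i$ has mean $b$ if $y_i\le0$, and mean at least $-b$ in any case. On the event just described, the sum of the first $k'$ signs stochastically dominates $Y$.
\end{proof}

Whenever \eqref{eq:tail} fails for some $t$, the lower bound on $\tau$ in the lemma must fail. This means that
\begin{equation}\label{eq:conclude}
\Delta\ge s\Big(\log\frac mk-\log\frac{900}{\zeta^2}\Big)-\log\frac m{qk}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:lowsuper}]
Let $\ell=\min\{2k,L\}$, which we may assume is large. Take $\zeta=1/32$, $g=\lfloor\ell/(160\e)\rfloor$ and $s=h\sqrt{2k/\ell}$. Then $h\le s$ and $s\ge\sigma_k/320$. If $s<1$, the right side of \eqref{eq:conclude} is negative, so \eqref{eq:conclude} holds.

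Let $s\ge1$. We have $k'\ge7k/16$ and $b\ge\frac34\sqrt{\ell/(2k)}$. Hence $b^2k'\ge\ell/10$ and $\E Y\ge\frac67bk'$. For $t=bk'/2$, Chebyshev's inequality gives $\P(Y\ge t)\ge1/2$. The right side of \eqref{eq:tail} is at most $e^{\ell/160}(e^{-\ell/80}+3e^{-\ell/2})$, which is below $\zeta/4$ for large $\ell$. So \eqref{eq:conclude} holds in this case too. Together with $\Delta\ge0$, it implies \eqref{eq:lowsuper}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\emph{Lower bound.} Since $\Delta^*\ge0$, we may assume $\sigma\sqrt{1-q}>1$. Fix $1\le s<\sigma\sqrt{1-q}$. Choose $\zeta$ so small that $\lambda=1-q-2\zeta$ satisfies $\varrho:=\sigma(\lambda-2\zeta)/(s\sqrt\lambda)>1$. Then choose $0<\alpha<1/\varrho$ so small that $(1-\alpha\varrho/2)^2<1-\alpha$.

In Lemma~\ref{lem:tail} take $g=\lfloor\alpha L/\e\rfloor$ and $t=\sqrt{2k'L}$. Then
\[
k'\sim\lambda k,\qquad b\sim\frac{\alpha\sigma}s\sqrt{\frac L{2k}}\to0,\qquad \frac{\E Y}t\to\frac{\alpha\varrho}2,\qquad \operatorname{Var}Y\sim k'.
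\]
We use Kolmogorov's exponential lower bound \cite[Theorem 5.2.2]{Stout}. It states that a sum of independent, uniformly bounded variables with variance $v^2$ exceeds its mean by $zv$ with probability at least $e^{-(1+o(1))z^2/2}$, provided $z\to\infty$ and $z/v\to0$. Since $L\to\infty$ and $L/k\to0$, it gives
\[
\P(Y\ge t)\ge\exp\big(-(1+o(1))(1-\alpha\varrho/2)^2L\big).
\]
The right side of \eqref{eq:tail} is at most $e^{\alpha L}e^{-L}(1+6/\e)=e^{-(1-\alpha-o(1))L}$. So \eqref{eq:tail} eventually fails, and \eqref{eq:conclude} gives $\Delta^*\ge(s-1)\log(m/k)-O(1)$. Let $s$ increase to $\sigma\sqrt{1-q}$.

\medskip\noindent\emph{Upper bound.} Put $q_1=(1-\gamma)q$ and $k_1=\lceil(1-q_1)k\rceil$. Run Algorithm~\ref{alg:main} at level $\gamma q$. Enlarge its output $S$ to size $\min\{m,\lfloor|S|/(1-q_1)\rfloor\}$ by adding the lowest unused indices. This preserves privacy. The added indices form at most a fraction $q_1$ of the result, so the FDR is at most $\gamma q+q_1=q$.

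If $|S|\ge k_1$, the enlarged set has at least $k$ elements. Since $p_{(k_1)}\le p_{(k)}$, the loss at $k$ is at most $\Delta_{k_1}+O(1)$, with failure probability zero. Now $\sigma_{k_1}\to\sigma\sqrt{1-q_1}$. Also $a=O(1/\sqrt{kL})$, so $aL+a\log m=o(\log(m/k))$. By \eqref{eq:super},
\[
\limsup\frac{\Delta^*}{\log(m/k)}\le\Big(\frac{\sigma\sqrt{1-q_1}}{1-3\gamma}-1\Big)_+ .
\]
Let $\gamma\to0$. \qed

\section{Discussion}

The factor $\sqrt{1-q}$ in Theorem~\ref{thm:sharp} arises because a count of rejections can be padded with arbitrary hypotheses. Algorithm~\ref{alg:main} itself does no padding, and as $\gamma\to0$ its transition tends to $\sigma_k=1$.

Some questions remain. Below the transition, our bounds agree only up to a constant factor, and only when $\sigma_k^2$ dominates the additive terms in \eqref{eq:sub} and \eqref{eq:lowsub}. We have not optimized the constants in Algorithm~\ref{alg:main}. Finally, the lower bounds concern procedures that are private for all $(\eta,\nu)$-neighbors. A procedure that uses the raw data of a particular model is not covered by them.

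\begin{thebibliography}{99}\small
\bibitem{BU} M.~Bafna and J.~Ullman. The price of selection in differential privacy. \emph{COLT}, 2017.
\bibitem{BH} Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. B}, 57, 1995.
\bibitem{BY} Y.~Benjamini and D.~Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 29, 2001.
\bibitem{BR} G.~Blanchard and E.~Roquain. Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.}, 2, 2008.
\bibitem{BUV} M.~Bun, J.~Ullman, and S.~Vadhan. Fingerprinting codes and the price of approximate differential privacy. \emph{STOC}, 2014.
\bibitem{CR} M.~Cesar and R.~Rogers. Bounding, concentrating, and truncating: unifying privacy loss composition for data analytics. \emph{ALT}, 2021.
\bibitem{CL} E.~Cohen and X.~Lyu. The target-charging technique for privacy accounting across interactive computations. arXiv:2302.11044, 2023.
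\bibitem{DK} Y.~Dagan and G.~Kur. A bounded-noise mechanism for differential privacy. \emph{COLT}, 2022. arXiv:2012.03817.
\bibitem{DuR} D.~Durfee and R.~Rogers. Practical differentially private top-$k$ selection with pay-what-you-get composition. \emph{NeurIPS}, 2019.
\bibitem{DL} C.~Dwork and J.~Lei. Differential privacy and robust statistics. \emph{STOC}, 2009.
\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.
\bibitem{DR} C.~Dwork and A.~Roth. \emph{The Algorithmic Foundations of Differential Privacy}. Now Publishers, 2014.
\bibitem{DSZ15} C.~Dwork, W.~Su, and L.~Zhang. Private false discovery rate control. arXiv:1511.03803, 2015.
\bibitem{DSZ21} C.~Dwork, W.~Su, and L.~Zhang. Differentially private false discovery rate control. \emph{J. Privacy and Confidentiality}, 11, 2021.
\bibitem{GKM} B.~Ghazi, R.~Kumar, and P.~Manurangsi. On avoiding the union bound when answering multiple differentially private queries. \emph{COLT}, 2021.
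\bibitem{KGX} Q.~Kuang, B.~Gang, and Y.~Xia. Gaussian differentially private $e$-values: construction, threshold calibration, and multiple testing. arXiv:2605.29388, 2026.
\bibitem{MT} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. \emph{FOCS}, 2007.
\bibitem{Simes} R.~J. Simes. An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 73, 1986.
\bibitem{SU16} T.~Steinke and J.~Ullman. Between pure and approximate differential privacy. \emph{J. Privacy and Confidentiality}, 7, 2016.
\bibitem{SU17} T.~Steinke and J.~Ullman. Tight lower bounds for differentially private selection. \emph{FOCS}, 2017.
\bibitem{Stout} W.~F. Stout. \emph{Almost Sure Convergence}. Academic Press, 1974.
\bibitem{Su} W.~Su. The FDR-linking theorem. arXiv:1812.08965, 2018.
\bibitem{WSXK} K.~Wang, W.~Song, W.~Xu, and L.~Kong. SUP: an inferable private multiple testing framework with super uniformity. arXiv:2512.03859, 2025.
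\bibitem{XC} X.~Xia and Z.~Cai. Adaptive false discovery rate control with privacy guarantee. arXiv:2305.19482, 2023.
\end{thebibliography}

\appendix
\section{Technical Proofs}

\begin{proof}[Proof of privacy in Lemma~\ref{lem:peel}]
This is the bounded-range analysis of \cite{DuR,CR}. Let $\e_2=(1-\gamma)\e$. Let $\ell_n$ be the log-likelihood ratio, between inputs $x$ and $x'$, of the choice made in round $n$. Given the earlier choices, $\ell_n$ lies in an interval that contains zero and has length $c_n=2\eta(r/n)^\gamma/s_r$. We use $1-2\gamma\le(1-\gamma)^2$ in both cases below.

If $2r\le L$, then $\sigma_r=2ar$, and
\[
\sum_n\ell_n\le\sum_nc_n\le\frac{2\eta r}{(1-\gamma)s_r}\le\e_2 .
\]
Otherwise $\sigma_r^2=2a^2rL$, and
\[
\rho:=\sum_n\frac{c_n^2}8\le\frac{\eta^2r}{2(1-2\gamma)s_r^2}\le\frac{\e_2^2}{4L}.
\]
On input $x$, the conditional mean of $e^{-\ell_n}$ is one. By Hoeffding's lemma, the conditional mean of $\ell_n$ is then at most $c_n^2/8$. The Azuma--Hoeffding inequality shows that, with probability at least $1-\delta/2$,
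\[
\sum_n\ell_n\le\rho+2\sqrt{\rho\log(2/\delta)}\le\frac{\e_2}{4L}+\e_2\sqrt{1-1/L}\le\e_2 .
\]
This implies $(\e_2,\delta/2)$-differential privacy.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
First omit the clipping. Suppose a noise vector yields $R=r\ge1$ on $x$. Replace $Z_0$ by $Z_0-\eta$ and $Z_r$ by $Z_r+2\eta$. On a neighbor $x'$, the test at $r$ still passes and all tests above $r$ still fail, so again $R=r$. For $r=0$, shift only $Z_0$. The shift changes the noise density by a factor at most $e^{3\eta/(3a/\gamma)}=e^{\gamma\e}$. So the unclipped count is $(\gamma\e,0)$-differentially private.

Clipping alters some coordinate with probability at most $\delta_1=(m+1)e^{-2(L+\log m)}\le\delta/36$. The clipped count is therefore $(\gamma\e,(1+e^{\gamma\e})\delta_1)$-differentially private, and $(1+e)\delta_1\le\delta/2$.
\end{proof}

\end{document}
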